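# Robust asymptotic output regulation of nonlinear systems: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a single error-feedback regulator achieves exact local output regulation for all smooth nonlinear plants near a given one. The conditions are stabilizability, detectability, non-resonance on the closed group generated by the exosystem frequencies, and a sharp bound on the relative degree. The perturbations need not be parametric. The plant may be multivariable and non-minimum-phase, and the exosignal may be quasi-periodic. Except in one borderline multi-output case, our regulator is linear and time-invariant.

## 1. The problem and what was known

For linear plants, Francis and Wonham [8] and Davison [7] determined when one regulator drives the error to zero for every plant near a nominal one. Bin, Astolfi and Marconi [5] write that "a complete extension of such linear result to general nonlinear systems is still an open problem". The best previous results known to us are the following.

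- **Parametric uncertainty.** Exact regulation is possible under an immersion hypothesis [6]. For minimum-phase plants that hypothesis can be removed [13].
- **An obstruction.** There is an example in which no smooth finite-dimensional regulator is robust to $C^0$ perturbations [5].
- **General plants.** Finitely many oscillators robustly remove finitely many frequencies from the error [2, 3]. A data-driven version is in [12].
- **Exact regulation for special plants.** The paper [2] left open whether infinitely many oscillators give exact regulation. Astolfi, Praly and Marconi [4] proved this for periodic signals and minimum-phase plants in normal form with constant high-frequency gain. They treat higher relative degree by partial state feedback. A delay-based minimum-phase design is in [1]. The note [10], which we know only from its abstract, also proposes infinite-dimensional internal models, including for quasi-periodic signals.
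- **Linear plants with infinitely many frequencies.** Robustness is known for perturbations that are assumed to preserve closed-loop stability [18].

We solve the local problem completely for linear neutrally stable exosystems. We assume no minimum-phase property, normal form, immersion or Diophantine condition. Solvability of the regulator equations is proved rather than assumed. For their narrower classes, [1, 4] allow large signals together with large nonlinearities, which we do not.

Our starting point is the idea of Natarajan and Weiss [17], building on [7, 9, 19]: for a stable nonlinear plant, an internal model can be stabilized directly by a small, suitably phased injection of the error. They use this to minimize the order of a regulator for a known plant. We apply it to a model containing all combination frequencies. Exponential stability is then unavailable, so we replace their centre manifold argument by an energy estimate that needs no gap between frequencies.

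## 2. Results

Fix an exosystem $\dot w=Sw$ with $S=-S^\top\ne0$ and distinct nonzero eigenvalues $\pm i\omega_1,\dots,\pm i\omega_d$. Put
$$\lambda_k=k\cdot\omega\quad(k\in\mathbb Z^d),\qquad \Lambda=\overline{\{\lambda_k\}}.$$
Thus $\Lambda$ is a lattice if the frequencies are commensurate, and $\Lambda=\mathbb R$ otherwise. Write $e^{St}=R(\omega t)$, with $R$ smooth on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$.

A *plant* is a system
$$\dot x=f(x,u,w),\qquad e=h(x,u,w),\qquad x\in\mathbb R^n,\ u\in\mathbb R^m,\ e\in\mathbb R^p,$$
where $f,h$ are $C^\infty$ near the origin and vanish there. Let $(A,B,C,D)$ be its linearization in $(x,u)$, and put
$$G(s)=C(sI-A)^{-1}B+D,\qquad \mathcal R(s)=\begin{pmatrix}A-sI&B\\ C&D\end{pmatrix}.$$
Let $r(G)$ be the least relative degree of a nonzero $p\times p$ minor of $G$. For $p=1$ this is the usual relative degree.

**Uncertainty classes.** For $1\le l\le p$ define
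$$h_{l0}=h_l,\qquad h_{l,j+1}=h_{lj}+(\partial_xh_{lj})f+(\partial_wh_{lj})Sw .$$
For $\rho\in\mathbb N_0^p$, let $\mathcal P_\rho$ be the class of plants in which $h_{lj}$ is independent of $u$ for $j<\rho_l$. In such a plant
$$(\tfrac d{dt}+1)^je_l=h_{lj}\qquad(j\le\rho_l).$$
So $\mathcal P_0$ contains all plants, and $\mathcal P_{(1,\dots,1)}$ contains all plants with $e=h(x,w)$. In $\mathcal P_\rho$ the matrix
$$\tilde G=\operatorname{diag}\big((s+1)^{\rho_l}\big)\,G$$
is proper. Hence $r(G)\ge|\rho|:=\sum\rho_l$.

**Regulators.** A regulator is any causal map from $e$ to $u$. It *regulates* a plant if, for every $\kappa>0$ and all sufficiently small $x(0),w(0)$, the closed loop has a unique solution on $[0,\infty)$, and this solution satisfies $|x|+|u|\le\kappa$ and $e(t)\to0$.

A regulator is *robust at $P_0$ in $\mathcal P_\rho$* if it regulates every plant in $\mathcal P_\rho$ whose Jacobian at the origin is sufficiently close to that of $P_0$. Higher-order terms are unrestricted within the class. The admissible size of the initial data may depend on the plant.

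**Theorem 1.** *A regulator robust at $P_0$ in $\mathcal P_\rho$ exists if and only if the linearization of $P_0$ satisfies:*

- **(C1)** *$(A,B)$ is stabilizable and $(C,A)$ is detectable;*
- **(C2)** *$\mathcal R(i\lambda)$ has full row rank for every $\lambda\in\Lambda$;*
- **(C3)** *$r(G)\le|\rho|+1$.*

**Theorem 2.** *Assume (C1)–(C3), and that $p=1$ or $r(G)=|\rho|$. Then the robust regulator can be linear and time-invariant. If $A$ is Hurwitz and $m=p$, one may take*
$$\dot\eta_k=i\lambda_k\eta_k-\varepsilon\gamma_k\,G(i\lambda_k)^{-1}e,\qquad u=\sum_{k\in\mathbb Z^d}\eta_k,\qquad \gamma_k=(1+|k|^2)^{-\sigma},\tag{1}$$
*for any integer $\sigma>d/2+\max\rho_l+2$ and all small $\varepsilon>0$. In general, (1) is combined with a finite-dimensional compensator. Small nonzero regulator states are allowed initially, and the regulator state stays small.*

*If $r(G)=|\rho|$, there is also $\delta>0$ with the following property. Suppose a plant in $\mathcal P_\rho$ is globally defined, and the $(x,u)$-derivatives of $f$ and $h_{lj}$ $(j\le\rho_l)$ are everywhere within $\delta$ of those of the nominal linearization. Then for all initial states of plant, regulator and exosystem, the solution is bounded and $e(t)\to0$.*

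**Theorem 3.** *No finite-dimensional regulator $\dot\xi=\varphi(\xi,e)$, $u=\vartheta(\xi,e)$, with $\varphi,\vartheta$ locally Lipschitz, is robust at any plant while keeping $\xi$ bounded.*

For a scalar error $e=h(x,w)$ with no other known structure, (C3) says that the relative degree is at most two. A plant with $G=(1-s)/(s+1)^3$ and $n=3$ can therefore be regulated robustly by a linear regulator. A plant with $G=1/(s+1)^3$ cannot be regulated robustly by any regulator. If a vector relative degree is known to persist, take $\rho$ equal to it, and (C3) holds automatically.

When $p\ge2$ and $r(G)=|\rho|+1$, our regulator uses switching. We do not know whether a linear time-invariant one exists in that case.

## 3. Preparation

Assume (C1)–(C3) through Section 6, and put $\nu=r(G)-|\rho|\in\{0,1\}$. The matrices $A,B,C,D,G$ refer to the nominal plant. The letter $c$ denotes constants depending only on the nominal data, $\omega$ and $\sigma$.

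### 3.1 Reduction to a stable square plant

Choose $K,L$ with $A+BK$ and $A+LC$ Hurwitz, and attach the compensator
$$\dot{\hat x}=A\hat x+Bu+L(C\hat x+Du-e),\qquad u=K\hat x+u_{\rm new}.$$
The nominal composite is stable, with transfer matrix $G(I-K(sI-A)^{-1}B)^{-1}$. The second factor is proper with proper inverse, so $r$ is unchanged by the Cauchy–Binet formula. State feedback is a column operation on $\mathcal R$, so the new transfer matrix has full row rank on $i\Lambda$. Rename the composite as the plant.

If $\nu=0$, put $\hat G=\tilde G$. If $\nu=1$, choose an invertible real matrix $O$ whose first row annihilates $\tilde G(\infty)$, and put
$$\hat G=\operatorname{diag}(s+1,1,\dots,1)\,O\tilde G.$$
In both cases $\hat G$ is proper and has full row rank on $i\Lambda$ and at infinity. With $\chi(s)=\det(sI-A)$, the matrix
$$W(s)=\hat G(-s)^\top\chi(-s)/\chi(s)$$
is proper and stable, and $|\det(\hat GW)|=\det(\hat G\hat G^*)$ on $i\mathbb R$. Hence $GW$ is square and invertible on $i\Lambda$, and $r(GW)=r(G)$. Place a stable realization of $W$ before the input.

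Attaching these fixed compensators preserves membership in $\mathcal P_\rho$ and closeness of derivatives. So we may assume that **$A$ is Hurwitz, $m=p$, and $G$ is invertible on $i\Lambda$.**

### 3.2 Scaling

Put $y=(h_{l\rho_l})_{l\le p}$, $z=(x,u)$ and $\theta=\omega t$. Substitute $w=R(\theta)w(0)$, and divide $x,u$ and all $h_{lj}$ by a number $\kappa>0$. The actual plant becomes
$$\dot x=Ax+Bu+N_1(z,\theta),\qquad y=C_1x+D_1u+N_2(z,\theta).\tag{2}$$
Here $(C_1,D_1)$ is the nominal Jacobian of $y$, so $\tilde G=C_1(sI-A)^{-1}B+D_1$.

Call the scaled plant *$\delta$-close* if $N=(N_1,N_2)$, and the differences between the $h_{lj}$ and their nominal linear parts in $z$, have $C^{\sigma+1}$ norm at most $\delta$ on $\{|z|\le1\}\times\mathbb T^d$.

If first $w(0)\to0$ and then $\kappa\to0$, the scaled maps converge in $C^{\sigma+1}$ to their own linearizations. This gives:

> **(S)** Given $\delta>0$, every plant with Jacobian close enough to the nominal one is $\delta$-close for all small $\kappa$, provided $w(0)$ is small enough in terms of $\kappa$.

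### 3.3 The inverse system

Put
$$M(s)=\begin{pmatrix}sI-A&-B\\-C_1&-D_1\end{pmatrix}^{-1},\qquad Q(s)=\tilde G(s)^{-1}\begin{pmatrix}C_1(sI-A)^{-1}&I\end{pmatrix}.$$
Then $(x,u)=M(\phi,\psi)$ means $u=-Q(\phi,\psi)$ and $x=(sI-A)^{-1}(Bu+\phi)$. Neither matrix has a pole on $i\Lambda$.

If $\nu=0$, both matrices are proper, and we set $\beta=0$. If $\nu=1$, then $D_1$ is singular and $\tilde G^{-1}=\beta s\operatorname{adj}D_1+O(1)$ at infinity, for some real $\beta$. The adjugate then has rank at most one. In both cases
$$M(s)=s\,ab^\top+M_0(s),\qquad Q(s)=\beta s\begin{pmatrix}0&\operatorname{adj}D_1\end{pmatrix}+Q_0(s).\tag{3}$$
Here $M_0,Q_0$ are proper, $a$ is a real unit vector, and $b$ is a real vector that vanishes if $\nu=0$.

## 4. An error-zeroing steady state

Write $\|\cdot\|_\sigma$ for the norm of $H^\sigma(\mathbb T^d)$, and $\partial=\omega\cdot\nabla_\theta$. A rational function of $\partial$ acts on the $k$th Fourier coefficient by its value at $i\lambda_k$.

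We use standard Sobolev facts [20, Ch. 13]. The space $H^\sigma$ is an algebra and embeds in $C^2$. For $\|V\|_\sigma\le1$ and smooth real scalar functions $\alpha,q$,
$$\|\Phi(V(\cdot),\cdot)\|_\sigma\le c\|\Phi\|_{C^\sigma},\qquad |\langle q,\alpha\,\partial q\rangle_\sigma|\le c\|\alpha\|_\sigma\|q\|_\sigma^2.\tag{4}$$
The second inequality is the commutator estimate followed by one integration by parts.

**Lemma 4.** *For small $\delta$, every $\delta$-close plant has a solution $z=Z(\omega t)$, with $Z=(X,U)$ and $\|Z\|_\sigma\le c\delta$, such that $h_{lj}(Z(\theta),\theta)=0$ for all $\theta$ and all $j\le\rho_l$. In particular $e\equiv0$ along it.*

*Proof.* Imposing $y=0$ in (2) gives the equation
$$Z=M(\partial)N(Z,\theta).\tag{5}$$
When $\nu=1$, its right side loses a derivative. By (3) the loss occurs in one scalar direction, so an energy argument in the style of Moser [16] and Kato [11] applies.

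Let $\Pi=I-aa^\top$ and $M_-=M_0-M_0(\infty)$. Introduce the coordinates
$$q=a^\top z,\qquad Y=\Pi\big(z-M_0(\infty)N(z,\theta)\big).$$
The map $z\mapsto V=aq+Y$ is $c\delta$-close to the identity in $C^{\sigma+1}$, so it has a smooth inverse on $|V|\le1/2$. In these coordinates $N$ becomes a function $\tilde N(V,\theta)$ with $C^{\sigma+1}$ norm at most $c\delta$. With $\varphi=b^\top\tilde N$, equation (5) reads
$$Y=\Pi M_-(\partial)\tilde N,\qquad q=\partial\big[\varphi(Y,q,\theta)\big]+a^\top M_0(\partial)\tilde N.\tag{6}$$

Write (6) as $V=\mathcal T(V)$. Let $\pi_j$ be the projection onto trigonometric polynomials of degree at most $j$. Fix $c_0\in(0,1]$ such that $\|V\|_\sigma\le c_0$ implies $\sup|V|\le1/4$. Suppose that
$$V=\tau\pi_j\mathcal T(V),\qquad 0\le\tau\le1,\qquad \|V\|_\sigma\le c_0.$$
The multipliers $M_0(\partial)$, $M_-(\partial)$ and $\partial M_-(\partial)$ are bounded on $H^\sigma$. The first equation and (4) therefore give
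$$\|Y\|_\sigma+\|\partial Y\|_\sigma\le c\delta.$$
In the expansion $\partial[\varphi]=\varphi_q\,\partial q+\varphi_Y\,\partial Y+\omega\cdot\varphi_\theta$, the last two terms thus have norm at most $c\delta$. Pairing the second equation with $q$ and using (4) yields
$$\|q\|_\sigma^2\le c\delta\|q\|_\sigma^2+c\delta\|q\|_\sigma .$$
So $\|V\|_\sigma\le c\delta<c_0$, uniformly in $j$ and $\tau$.

By homotopy invariance of the Brouwer degree, a solution with $\tau=1$ exists for every $j$. A subsequence converges weakly in $H^\sigma$ and strongly in $C^1$. Its limit satisfies (6), as one checks on each Fourier coefficient. Then $Z=V+\Pi M_0(\infty)\tilde N(V,\theta)$ solves (5), and $\|Z\|_\sigma\le c\delta$.

Along every line $\theta_0+\omega t$, the function $e_l$ is bounded on $\mathbb R$ and solves $(\frac d{dt}+1)^{\rho_l}e_l=0$. Hence it vanishes, and so do the $h_{lj}$. ∎

## 5. Proof of Theorem 2

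The state space of (1) is
$$\mathcal H=\Big\{(\eta_k):\ \eta_k\in\mathbb C^p,\ \eta_{-k}=\bar\eta_k,\ \|\eta\|^2=\sum|\eta_k|^2/\gamma_k<\infty\Big\}\cong H^\sigma(\mathbb T^d;\mathbb R^p).$$
The operator $J=\operatorname{diag}(i\lambda_k)$ generates a group of isometries. Put $\bar\rho=\max\rho_l$. Then
$$|G(i\lambda_k)^{-1}|\le c(1+|k|)^{\bar\rho+1},\qquad \sum\gamma_k(1+|k|)^{2\bar\rho+2}<\infty.\tag{7}$$
Hence the input operator of (1) is bounded. So are the maps $\Sigma\eta=\sum\eta_k$ and $\eta\mapsto\sum i\lambda_k\eta_k$. The closed loop has a unique mild solution, which continues as long as $z$ stays in a compact subset of the plant's domain.

### 5.1 An estimate that needs no frequency gap

**Lemma 5.** *Let $\Gamma(\lambda)$ be a proper rational matrix with no poles in $\Lambda$. Let $\zeta$ be a mild solution of $\dot\zeta=J\zeta+g$ in $\mathcal H$ on $[0,T]$. Put $v=\Sigma\zeta$ and $v_\Gamma=\sum\Gamma(\lambda_k)\zeta_k$. Then, with a constant independent of $T$,*
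$$\|v_\Gamma\|_{L^2(0,T)}\le c_\Gamma\big(\|v\|_{L^2(0,T)}+\|g\|_{L^2(0,T;\mathcal H)}+\|\zeta(0)\|+\|\zeta(T)\|\big).$$

*Proof.* Multiply $\Gamma-\Gamma(\infty)$ by a smooth cutoff that vanishes near its real poles and equals one on $\Lambda$ and near infinity. The product and its first two derivatives lie in $L^2(\mathbb R)$. Fourier inversion and Cauchy–Schwarz give
$$\Gamma(\lambda)=\Gamma(\infty)+\int_{\mathbb R} e^{i\lambda\tau}\hat\Gamma(\tau)\,d\tau\quad(\lambda\in\Lambda),\qquad \int(1+|\tau|)|\hat\Gamma(\tau)|\,d\tau<\infty.\tag{8}$$
Thus
$$v_\Gamma(t)=\Gamma(\infty)v(t)+\int\hat\Gamma(\tau)\,\Sigma e^{J\tau}\zeta(t)\,d\tau.$$

Extend $g$ by zero and extend $\zeta$ to $\mathbb R$ accordingly. Then $\|\zeta\|$ is constant on $t\le0$ and on $t\ge T$. Variation of constants gives
$$|\Sigma e^{J\tau}\zeta(t)-v(t+\tau)|\le c\Big|\int_t^{t+\tau}\|g\|\Big| .$$
So the $L^2(0,T)$ norm of $t\mapsto\Sigma e^{J\tau}\zeta(t)$ is at most
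$$\|v\|_{L^2(0,T)}+c|\tau|^{1/2}\big(\|\zeta(0)\|+\|\zeta(T)\|\big)+c|\tau|\,\|g\|_{L^2}.$$
Minkowski's inequality and (8) finish the proof. ∎

### 5.2 The local statement

We prove the following claim for all sufficiently small $\varepsilon,\delta>0$:

> If the plant is $\delta$-close and $|x(0)|+\|\eta(0)\|\le\delta$, then $|x|+\|\eta\|\le c\delta$ for all time and $e(t)\to0$.

The regulator is linear, hence unchanged by scaling. So this claim and (S) prove the local statement.

By Lemma 4, $x=X(\omega t)$, $\eta_k=U_ke^{i\lambda_kt}$ is a closed-loop solution, where $U_k$ are the Fourier coefficients of $U$. In the rest of this subsection, $x,u,z,\eta$ denote deviations from it. They satisfy (1) and
$$\dot x=Ax+Bu+\phi,\qquad y=C_1x+D_1u+\psi,$$
where
$$\Delta=(\phi,\psi)=N(Z+z,\theta)-N(Z,\theta),\qquad|\Delta|\le c\delta|z|.$$
Work on an interval $[0,T]$ on which $|x|+|u|\le1/4$.

**Step 1: a change of variables.** We use a forwarding transformation, in the spirit of [15]. Define $\ell_k,E_k\in\mathbb C^p$ by
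$$(\ell_k)_l=\sum_{j<\rho_l}(1+i\lambda_k)^{\rho_l-1-j}\,h_{lj}(X+x,\theta),\qquad E_k=\tilde G(i\lambda_k)^{-1}\big(C_1(i\lambda_kI-A)^{-1}x+\ell_k\big).$$
Telescoping and direct differentiation give, respectively,
$$(\tfrac d{dt}-i\lambda_k)\ell_k=y-\operatorname{diag}\big((1+i\lambda_k)^{\rho_l}\big)e,$$
$$(\tfrac d{dt}-i\lambda_k)\,C_1(i\lambda_kI-A)^{-1}x=-y+\tilde G(i\lambda_k)\big(u+Q(i\lambda_k)\Delta\big).$$
Therefore $\zeta_k=\eta_k-\varepsilon\gamma_kE_k$ satisfies
$$\dot\zeta_k=i\lambda_k\zeta_k+g_k,\qquad g_k=-\varepsilon\gamma_k\big(u+Q(i\lambda_k)\Delta\big).\tag{9}$$

Each $E_k(x,\theta)$ vanishes at $x=0$ and has $C^2$ norm at most $c(1+|k|)^{\bar\rho+1}$. By (7), $\|\zeta-\eta\|\le c\varepsilon|x|$. With $v=\Sigma\zeta$ we also have
$$u=v+\varepsilon E(x,\theta),\qquad E(0,\theta)=0,\qquad\|E\|_{C^2}\le c,$$
where $E=\sum\gamma_kE_k$. Put $\mu=|x|+|v|$. Then
$$|u-v|+\|g\|\le c\varepsilon\mu,\qquad|\Delta|\le c\delta\mu,\qquad|\dot x|+|e|\le c\mu.\tag{10}$$

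**Step 2: the plant state.** We have $\dot x=Ax+Bv+O((\varepsilon+\delta)\mu)$ with $A$ Hurwitz. For small $\varepsilon,\delta$, a fixed positive definite quadratic form in $x$ therefore has derivative at most $-|x|^2+c|v|^2$. Writing $I_T=\int_0^T|v|^2$, we obtain
$$|x(T)|^2+\int_0^T\mu^2\le c|x(0)|^2+cI_T,\qquad|x(T)|\le c|x(0)|+c\sup_{[0,T]}|v|.\tag{11}$$

**Step 3: the energy identity.** By hypothesis, either $\beta=0$, or $p=1$ and $\operatorname{adj}D_1=1$. So (3) and (9) give
$$\frac1{2\varepsilon}\frac d{dt}\|\zeta\|^2=-v\cdot u-v_0\cdot\Delta+\beta\,\psi\cdot v_1,\tag{12}$$
where
$$v_0=\sum Q_0(i\lambda_k)^*\zeta_k,\qquad v_1=\sum i\lambda_k\zeta_k.$$
By (10), $-v\cdot u\le-|v|^2+c\varepsilon\mu^2$. By Lemma 5 with $\Gamma(\lambda)=Q_0(-i\lambda)^\top$, together with (10),
$$\int_0^T|v_0\cdot\Delta|\le c\delta\Big(\int_0^T\mu^2+\|\zeta(0)\|^2+\|\zeta(T)\|^2\Big).\tag{13}$$

**Step 4: the term that loses a derivative.** Suppose $\beta\ne0$, so that $v$ is scalar. We show that $\psi v_1$ is a total derivative up to a small error. Regard $\psi$ as the function
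$$\psi(x,v,\theta)=N_2\big(X+x,\;U+v+\varepsilon E(x,\theta),\;\theta\big)-N_2(X,U,\theta).$$
Its $C^2$ norm is at most $c\delta$, and it vanishes at $(x,v)=0$ for all $\theta$. Hence the Lur'e-type integral
$$\Psi(x,v,\theta)=\int_0^v\psi(x,\tau,\theta)\,d\tau$$
satisfies $|\Psi|+|\nabla_\theta\Psi|\le c\delta\mu^2$ and $|\nabla_x\Psi|\le c\delta\mu$.

Summing (9), which is allowed by (7), gives $\dot v=v_1+\Sigma g$. With (10), it follows that $\psi v_1=\frac d{dt}\Psi+O(\delta\mu^2)$. Thus
$$\Big|\int_0^T\psi v_1\Big|\le c\delta\Big(\mu(0)^2+\mu(T)^2+\int_0^T\mu^2\Big).\tag{14}$$

**Step 5: conclusion.** Integrate (12) and use (11), (13), (14) and $|v|\le c\|\zeta\|$. This gives
$$\frac{\|\zeta(T)\|^2-\|\zeta(0)\|^2}{2\varepsilon}+I_T\le c(\varepsilon+\delta)\big(I_T+|x(0)|^2+\|\zeta(0)\|^2+\|\zeta(T)\|^2\big).$$
If $\varepsilon\le1$ and $c(\varepsilon+\delta)\le1/4$, we obtain
$$\|\zeta(T)\|^2+\varepsilon I_T\le3\|\zeta(0)\|^2+|x(0)|^2.\tag{15}$$

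The initial deviations are $O(\delta)$. So (15) and (11) give $|x|+|u|+\|\eta\|\le c\delta$. For small $\delta$ the bound $1/4$ is never reached, and the solution is global.

By (15) and (11), $\mu\in L^2(0,\infty)$. Both $\dot x$ and $\dot v$ are bounded, so Barbalat's lemma gives $\mu\to0$. By (10), $e\to0$. This proves the claim.

### 5.3 The global statement

Now $\nu=0$. We do not scale, and $w(0)$ is arbitrary. Since $M$ is proper, (8) expresses $M(\partial)$ as a constant matrix plus a convolution along the flow with an integrable kernel. So $M(\partial)$ is bounded on $C(\mathbb T^d)$.

For small $\delta$ and every $\theta_0$, the map
$$Z\mapsto M(\partial)N\big(Z(\cdot),\,\cdot+\theta_0\big)$$
is therefore a contraction of $C(\mathbb T^d)$. It is smooth in $(Z,\theta_0)$, so its fixed point depends smoothly on $\theta_0$. That fixed point is the translate by $\theta_0$ of the solution $Z$ of (5). Hence $Z$ is smooth. As in Lemma 4, the $h_{lj}$ vanish on it.

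Step 4 is absent because $\beta=0$. The other steps use only Lipschitz bounds in $z$, which now hold globally. So (11) and (15) hold for all initial data, and the conclusion follows as before. ∎

## 6. Sufficiency in the remaining case

It remains to treat $p\ge2$ and $\nu=1$. We use a dense search, an idea from universal adaptive control [14]. We work in unscaled variables.

Since $A$ is Hurwitz, variation of constants gives constants $L\ge1$ and $\alpha>0$, depending only on the nominal plant, with the following property. For each nearby plant there is $\kappa_0>0$ such that, for $\kappa\le\kappa_0$, solutions with $|x(0)|,|w(0)|,\sup|u|\le\kappa$ satisfy $|x|\le L\kappa$. Moreover, any two such solutions, or forward time shifts of them, satisfy
$$|e(t)-e'(t)|\le L\kappa e^{-\alpha(t-t_0)}+L\sup_{[t_0,t]}\big(|u-u'|+|w-w'|\big)\qquad(0\le t_0\le t).\tag{16}$$

**The regulator.** The unit ball of $C^1(\mathbb T^d;\mathbb R^p)$ is totally bounded in the supremum norm. Choose finite $2^{-j}$-nets $\mathcal N_j$ in it, with $\mathcal N_0=\{0\}$. Form the finitely branching tree whose nodes of depth $j$ are the sequences $(V_0,\dots,V_j)$ with
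$$V_l\in\mathcal N_l,\qquad\|V_l-V_{l-1}\|_\infty\le3\cdot2^{-l}.$$

To *test* such a node at amplitude $a$, apply $u=aV_j(\omega t)$ for a time $2(j+1)/\alpha$. The node *passes* if $|e|\le2La2^{-j}$ throughout the second half of the test. A *round* is a depth-first search of the tree that visits the children of a node only if the node passes. If a round ends, double $a$ and start another.

Initially apply $u=0$, until the first integer time at which the past supremum $a_0$ of $|e|$ is positive. Then start a round with $a=a_0$. If that time never comes, then $e\equiv0$ and $u\equiv0$, and the requirements hold.

**Stability.** By Lemma 4 and (S), for small data there is an error-zeroing steady state $(X,U)$ with arbitrarily small $C^1$ norm. Let $b$ bound $|x(0)|$, $|w(0)|$ and $\|(X,U)\|_{C^1}$, and assume $2Lb\le\kappa_0$. Comparison with this steady state in (16) gives $a_0\le2Lb$.

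Consider a round with $b\le a\le2Lb$. Choose $V_j\in\mathcal N_j$ within $2^{-j}$ of $U/a$. These form an infinite branch. By (16) with $\kappa=a$, each of its nodes passes whenever it is tested. Such a round never ends.

Hence the amplitude never exceeds $\kappa:=2Lb$. This gives the required bounds on $x$ and $u$. It also shows that there is a last round.

**Convergence.** In the last round, the search eventually stays in the subtree of one child of the root, then in the subtree of one of that node's children, and so on. This defines an infinite branch $(V_j)$ of passing nodes. Its functions converge uniformly to some $V$, and
$$u(t)-aV(\omega t)\to0.$$

Fix $t$. The times $t'$ at which $\omega t'$ lies in a given neighbourhood of $\omega t$ in $\mathbb T^d$ have bounded gaps. The passed tests on the branch have unbounded lengths. So we can choose times $t'\to\infty$ in their second halves with $\omega t'\to\omega t$ and $e(t')\to0$.

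Apply (16) on $[t/2,t]$ to the solution and its shift by $t'-t$, and pass to the limit. We get
$$|e(t)|\le L\kappa e^{-\alpha t/2}+2L\sup_{\tau\ge t/2}|u(\tau)-aV(\omega\tau)|.$$
The right side tends to zero as $t\to\infty$. This completes the proof of sufficiency in Theorem 1. ∎

## 7. Necessity in Theorem 1

We return to the original plant, and suppose that a robust regulator exists. Call a quadruple $(A',B',C',D')$ *admissible* if $\operatorname{diag}(s^{\rho_l})G'$ is proper. For such a quadruple, every plant
$$\dot x=A'x+B'u+\phi(w),\qquad e=C'x+D'u+\psi(w)\tag{17}$$
belongs to $\mathcal P_\rho$. We always give $(\phi,\psi)$ the nominal linear part. The regulator must then regulate (17) whenever the quadruple is near the nominal one.

**Condition (C1).** If it fails, the admissible quadruple $(A+\delta I,B,C,D)$, with $\delta>0$, has an uncontrollable or unobservable eigenvalue with positive real part. Take $w=0$. An uncontrollable growing mode diverges for every input. Adding an unobservable growing mode to a closed-loop solution gives another closed-loop solution. Either way, regulation fails.

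**Resonance.** Call a quadruple *resonant* if its matrix $\mathcal R'$ loses row rank at some $i\lambda_k$. We show that no admissible quadruple near the nominal one is resonant.

Choose complex linear coordinates $w_j$ with $\dot w_j=i\omega_jw_j$, and a point $w^0$ at which they all equal one. Put
$$P_k(w)=|w_1|^2\operatorname{Re}\prod_jw_j^{k_j},$$
where a negative power means the corresponding positive power of $\bar w_j$. This is a homogeneous polynomial of degree $n_k\ge2$, and $P_k(e^{St}w^0)=\cos\lambda_kt$.

Let $(\xi_1,\xi_2)\ne0$ be a row vector annihilating $\mathcal R'(i\lambda_k)$. Along (17),
$$(\tfrac d{dt}-i\lambda_k)\xi_1x+\xi_2e=\xi_1\phi(w)+\xi_2\psi(w).$$
Take the nonlinear part of $(\phi,\psi)$ to be $P_k$ times a real vector not annihilated by $(\xi_1,\xi_2)$, and take $w(0)=\kappa w^0$. Multiply the identity by $e^{-i\lambda_kt}$ and take its long-time average.

If $x$ is bounded and $e\to0$, the left side averages to zero. The right side averages to $c_1\kappa+c_2\kappa^{n_k}$ with $c_2\ne0$. This is nonzero for all small $\kappa>0$, a contradiction.

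**Condition (C2).** Suppose it fails at $\lambda\in\Lambda$. There are numbers $\tau$ arbitrarily close to one with $\tau\lambda\in\{\lambda_k\}$. Then $(\tau A,\tau B,C,D)$ is admissible and resonant, a contradiction.

**Condition (C3).** Suppose $r(G)\ge|\rho|+2$. We first reduce to $\rho=0$.

For $j<\rho_l$ we have $C_lA^j(sI-A)^{-1}B=s^jG_l$, where the subscript $l$ denotes a row. By (C2), the rows of $G$ are independent over the rational functions. Hence the functions $\xi_{lj}=C_lA^jx$, for $j<\rho_l$, are linearly independent. Complete them to coordinates $(\xi,x_0)$.

Consider the equations $e_l=\xi_{l0}$, for $\rho_l\ge1$, and $\dot\xi_{lj}=\xi_{l,j+1}$, for $j<\rho_l-1$. They give $|\rho|$ rows of $\mathcal R$ that involve only $\xi$ and form a block of determinant $\pm1$. Modulo terms in $\xi$, the remaining equations are
$$\dot x_0=A_0x_0+B_0u,\qquad\big(e_l^{(\rho_l)}\big)_{l\le p}=C_0x_0+D_0u.$$
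Thus $\mathcal R$ is block triangular, and its other diagonal block is the matrix $\mathcal R_0$ of $(A_0,B_0,C_0,D_0)$. The two matrices lose row rank at the same points.

Let $G_0$ be the transfer matrix of this smaller quadruple. By the Schur complement formula, a $p\times p$ minor of $G$ times $\det(sI-A)$ equals, up to sign, the same minor of $G_0$ times $\det(sI-A_0)$. Hence
$$r(G_0)=r(G)-|\rho|\ge2.$$
Every change of $(A_0,B_0,C_0,D_0)$ preserves admissibility. So it suffices to make this quadruple resonant by an arbitrarily small change.

Let $\lambda$ be a large integer multiple of $\omega_1$. We may make a constant invertible change of the rows of $G_0$. There are two cases.

*Case 1: $\operatorname{rank}D_0\le p-2$.* Arrange that the first two rows of $G_0$ are strictly proper, and put
$$\Theta(s)=\begin{pmatrix}1&s/\lambda\\-s/\lambda&1\end{pmatrix}\oplus I_{p-2}.$$

*Case 2: $\operatorname{rank}D_0=p-1$.* Arrange that the first row $g$ is strictly proper. The other rows, denoted $G_2$, are independent at infinity. Since $r(G_0)\ge2$, the proper matrix with rows $sg$ and $G_2$ loses rank at infinity. So $sg-\alpha G_2$ is strictly proper for some constant row $\alpha$. Put
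$$\Theta(s)=\begin{pmatrix}1+s^2/\lambda^2&-\alpha s/\lambda^2\\0&I_{p-1}\end{pmatrix}.$$

In both cases $\Theta G_0$ is proper and $\det\Theta(i\lambda)=0$. Also $\Theta=I+\Theta_1s+\Theta_2s^2$, with $\Theta_1,\Theta_2\to0$ as $\lambda\to\infty$. Expanding at infinity shows that $\Theta G_0$ is realized by $A_0$, $B_0$ and
$$C_0'=C_0+\Theta_1C_0A_0+\Theta_2C_0A_0^2,\qquad D_0'=D_0+\Theta_1C_0B_0+\Theta_2C_0A_0B_0.$$
For large $\lambda$, the point $i\lambda$ is not an eigenvalue of $A_0$, so this quadruple is resonant. It tends to the original one as $\lambda\to\infty$. This contradiction completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 3

Suppose such a regulator, with $\xi\in\mathbb R^{n_c}$, is robust. Fix an integer $q>n+n_c$. For $a\in\mathbb R^q$, take the nominal linearized plant and add
$$\sum_{j=1}^qa_jP_{(j,0,\dots,0)}(w)$$
to the first component of $e$. This plant lies in $\mathcal P_\rho$ and has the nominal Jacobian. So for some positive integer $l$, the solution with $x(0)=0$ and $w(0)=w^0/l$ is bounded and has $e\to0$.

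Shift time along a sequence $t'\to\infty$ with $\omega t'\to0$ in $\mathbb T^d$. By Arzelà–Ascoli, we obtain a limit solution with the same $w$ and with $e\equiv0$. It satisfies
$$\dot\xi=\varphi(\xi,0),\qquad u=\vartheta(\xi,0),\qquad\dot x=Ax+Bu+\partial_wf(0)\,w .$$
These equations do not involve $a$. The identity $e_1\equiv0$ reads
$$\sum_{j=1}^q a_j\,l^{-j-2}\cos(j\omega_1t)=-\big(Cx+Du+\partial_wh(0)\,w\big)_1 .$$
The cosines are linearly independent on $[0,1]$. So, for fixed $l$, the vector $a$ is a locally Lipschitz function of the initial state of the limit solution.

Thus $\mathbb R^q$ is covered by countably many locally Lipschitz images of subsets of $\mathbb R^{n+n_c}$. Each image has measure zero, which is a contradiction. ∎
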